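\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Hy{{\mathbb H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ad}{{\rm Ad}}

\begin{document}
\title[Non-homogeneous Lie foliations by hyperbolic planes]{Non-homogeneous Lie foliations by hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a minimal Lie foliation of a closed manifold whose leaves are all isometric to the hyperbolic plane need not be homogeneous, even if its structural group is semisimple. For every $n\geq 2$ we construct such a foliation with structural group ${\rm SO}_0(n,1)\times K$, where $K$ is compact and simple, no finite cover of which is a pull-back of a homogeneous foliation. Hence the rigidity theorems of Zimmer and of Meigniez and Nozawa fail for the hyperbolic plane also when the leaves are simply connected. We also obtain minimal ${\rm SO}_0(n,1)$-Lie foliations with two-dimensional leaves for every $n\geq 2$.
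\end{abstract}

\maketitle

\section{Introduction}
This paper is about the rigidity of Lie foliations with two-dimensional leaves. A {\em Lie foliation} is a foliation transversally modelled on a Lie group acting on itself by left translations, and it is {\em minimal} if all its leaves are dense. By Molino's theory \cite{molino}, every Riemannian foliation of a closed manifold lifts to its transverse frame bundle as a family of minimal Lie foliations. The basic examples are the {\em homogeneous} ones, which come from cocompact lattices in Lie groups, and a central problem in the subject is to understand to what extent they account for all the others (see \cite{ghys}).

When the leaves are symmetric spaces the answer is known in most cases. Zimmer \cite{zimmer} considered minimal Lie foliations whose leaves are isometric to a symmetric space $X$ of non-compact type with all factors of rank at least two. He proved that their holonomy groups are arithmetic, and his argument shows that they are pull-backs of homogeneous foliations. Meigniez and Nozawa \cite{MN} proved that a minimal Lie foliation with leaves {\em locally} isometric to $X$ is finitely covered by a homogeneous one, provided only that $X$ has no factor homothetic to the hyperbolic plane $\Hy^2$. In the other direction, Hector, Matsumoto and Meigniez \cite{HMM} constructed a non-homogeneous minimal ${\rm PSL}(2,\R)$-Lie foliation with leaves locally isometric to $\Hy^2$. Its leaves are spheres minus a Cantor set, so their fundamental group is infinitely generated.

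These results leave open the case $X=\Hy^2$ in Zimmer's original setting, where the leaves are simply connected:
\begin{quote}
{\em Is a minimal Lie foliation of a closed manifold, whose leaves are isometric to $\Hy^2$, necessarily homogeneous?}
\end{quote}
The same case appears in the study of the foliated horocycle flow. Its minimality was proved for homogeneous foliations in \cite{AD} and for Riemannian foliations with a non-simply connected leaf in \cite{matsumoto}, and the remaining case required a different argument \cite{ADMV}.

Our main result gives a negative answer, with a semisimple structural group. We denote by ${\rm SO}_0(n,1)$ the identity component of ${\rm SO}(n,1)$, so that ${\rm SO}_0(2,1)\simeq{\rm PSL}(2,\R)$.

\begin{theorem}\label{main}
For every $n\geq 2$ there exist a compact connected simple Lie group $K$, a closed connected manifold $M$ and a smooth minimal $({\rm SO}_0(n,1)\times K)$-Lie foliation $\F$ on $M$ with the following properties.
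\begin{enumerate}
\item[1.] There is a smooth Riemannian metric on $M$ for which every leaf of $\F$ is isometric to $\Hy^2$.
\item[2.] No finite cover of $(M,\F)$ is a pull-back of a homogeneous Lie foliation. In particular, no finite cover is homogeneous.
\end{enumerate}
\end{theorem}

The foliation $\F$ is obtained by unwrapping the leaves of the foliation given by the next theorem. For $n=2$ this theorem is due to \cite{HMM}, and for $n=3$ there are homogeneous examples. As far as we know it is new for $n\geq 4$.

\begin{theorem}\label{second}
For every $n\geq 2$ there exists a closed connected manifold $M_0$ with a smooth minimal ${\rm SO}_0(n,1)$-Lie foliation $\F_0$ whose leaves have dimension two.
\end{theorem}

Following \cite{HMM}, we build $M_0$ by gluing surface bundles along multisections which correspond to commensurable lattices. The manifold $M$ is a flat principal $K$-bundle over a finite cover of $M_0$, and its leaves are simply connected exactly when the monodromy is injective on the fundamental group of the leaves of $\F_0$. The difficulty is therefore to find such a representation in a compact group. Representations of the pieces cannot in general be matched along the gluing loci, and we design the pieces so that they can. We use right-angled Artin groups acting by Dehn twists on planar surfaces to obtain a bundle whose fundamental group retracts onto each of two boundary subgroups while killing the other. The faithful unitary representations of braid groups then give a representation which is injective on each fibre group, and a bending argument makes it faithful.

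The group $K$ produced by the proof is not explicit. We do not know whether theorem \ref{main} holds for some semisimple structural group without compact factors.

In section \ref{prelim} we collect the facts about Lie foliations and lattices that we need. Section \ref{planar} contains the construction of the pieces. In section \ref{gluing} we glue them and prove theorem \ref{second}, and in section \ref{proofmain} we prove theorem \ref{main}.

\section{Preliminaries on Lie foliations}\label{prelim}
Let $H$ be a connected Lie group with Lie algebra $\mathfrak h$, and let $M$ be a closed connected manifold. An {\em $H$-Lie foliation} $\F$ on $M$ is defined by local submersions to $H$ which differ by left translations. Equivalently, $T\F$ is the kernel of a pointwise surjective $\mathfrak h$-valued $1$-form $\omega$ satisfying the Maurer--Cartan equation. The monodromy of $\omega$ is a homomorphism $\pi_1(M)\to H$, whose image is the {\em holonomy group}. Its image in $\Ad(H)$ is the {\em adjoint holonomy group}.

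When $H$ is simply connected, $\F$ is minimal if and only if the holonomy group is dense (see \cite{molino}). A finite index subgroup of a dense subgroup of a connected group is dense, so minimality passes to connected finite covers. If $\F$ is minimal, basic functions are constant and the components of $\omega$ form a basis of the space of basic $1$-forms. Hence $\F$ determines $\mathfrak h$, $\omega$ and the adjoint holonomy group up to an isomorphism of Lie algebras.

The pull-back of an $H$-Lie foliation by a map transverse to it is again an $H$-Lie foliation, and its holonomy group is contained in the original one.

\begin{definition}\label{homogeneous}
Let $L$ be a Lie group with finitely many components, $\pi\colon L\to H$ a surjective homomorphism of Lie groups, $L_0$ a compact subgroup of $\ker\pi$, and $\Lambda\subset L$ a cocompact lattice acting freely on $L/L_0$. The fibres of $L/L_0\to H$ induce an $H$-Lie foliation on $\Lambda\backslash L/L_0$, which is called {\em homogeneous}.
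\end{definition}

The holonomy group of this foliation is contained in $\pi(\Lambda)$. We will use the following consequence of Margulis' arithmeticity theorem as an obstruction to homogeneity.

\begin{lemma}\label{integral}
Let $L$ be a Lie group with finitely many components, $\Lambda\subset L$ a lattice and $\pi\colon L\to G={\rm SO}_0(n,1)$, $n\geq 2$, a surjective homomorphism of Lie groups. If $\pi(\Lambda)$ is dense, then for every $\lambda\in\Lambda$ the eigenvalues of $\Ad_G(\pi(\lambda))$ are algebraic integers.
\end{lemma}
\begin{proof}
A root of an algebraic integer is an algebraic integer, so we may replace $\Lambda$ by a finite index subgroup and assume that $L$ is connected. Let $\bar L$ be the quotient of $L$ by its largest closed normal amenable subgroup. It is a product of non-compact simple groups with trivial centre, and $\pi$ factors through the projection of $\bar L$ onto a factor isomorphic to $G$. The image $\bar\Lambda$ of $\Lambda$ is a lattice in $\bar L$. This is a standard consequence of Auslander's theorem and of Borel's density theorem, see \cite[Section 9]{BG} and \cite[Chapters V and VIII]{raghunathan}.

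Up to finite index, $\bar\Lambda$ is a product of irreducible lattices $\Lambda_j\subset L_j$, where $\bar L=\prod L_j$ (see \cite[Chapter V]{raghunathan}). Suppose that $G$ is a factor of $L_1$. Since $\Lambda_1$ projects densely to $G$, we have $L_1\neq G$, so $L_1$ has real rank at least two. By \cite[Chapter IX]{margulis}, $\Lambda_1$ is arithmetic. Thus the adjoint representation of a finite index subgroup of $\Lambda_1$ is a direct summand of a representation by integral matrices, and the claim follows.
\end{proof}

Both our foliations are of the following kind.

\begin{lemma}\label{model}
Let $\Pi$ be a countable group acting smoothly on a surface $D$ diffeomorphic to $\R^2$, and let $h\colon\Pi\to H$ be a homomorphism with dense image. Assume that the action
$$
x\cdot(a,y)=(h(x)a,xy)
$$
on $H\times D$ is free, proper and cocompact. Then the surfaces $\{a\}\times D$ induce on $M=\Pi\backslash(H\times D)$ a minimal $H$-Lie foliation with holonomy group $h(\Pi)$, whose leaves are diffeomorphic to $(\ker h)\backslash D$. If $\ker h$ contains a non-abelian free group, there is a smooth metric on $T\F$ having curvature $-1$ on every leaf.
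\end{lemma}
\begin{proof}
The first assertion is clear, since the leaves correspond to the orbits of $h(\Pi)$ in $H$.

Let $m$ be any smooth metric on $T\F$, and let $m_a$ be the induced metric on $\{a\}\times D\simeq D$. It is complete and has bounded geometry. The group $\ker h$ acts freely, properly and isometrically on $(D,m_a)$ and is not virtually abelian, so $(D,m_a)$ is conformal to the disc. Let $e^{2u_a}m_a$ be its Poincar\'e metric. By Candel's theorem \cite{candel}, if all the leaves of a foliation of a closed manifold are conformally hyperbolic surfaces, then the leafwise Poincar\'e metric is continuous. Therefore $u(a,y)=u_a(y)$ descends to a continuous function on $M$, and is bounded. We have to show that it is smooth.

Denote by $\kappa_a$ the curvature of $m_a$ and by $\Delta_a$ its Laplacian. Then $u_a$ solves
\begin{equation}\label{liouville}
\Delta_a u_a-\kappa_a-e^{2u_a}=0\,.
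\end{equation}
It is the only bounded solution, because a bounded solution defines a complete conformal metric of curvature $-1$. Fix $a$, and let $\mathcal C^{k}$ be the Banach space of functions on $(D,m_a)$ with bounded $C^{k,1/2}$ norm. By interior elliptic estimates $u_a\in \mathcal C^{k+2}$ for every $k\geq 0$.

The right translations of $H$ define a smooth action on the compact manifold $M$ which preserves $\F$. Consequently $b\mapsto m_{ab}$ is a smooth map from $H$ to the space of tensors on $(D,m_a)$ with bounded $C^{k+2,1/2}$ norm. The linearization of \eqref{liouville} is
$$
\Delta_a-2e^{2u_a}\colon \mathcal C^{k+2}\to\mathcal C^k\,.
$$
Since $e^{2u_a}$ is bounded below by a positive constant, this is an isomorphism, by the Omori--Yau maximum principle and the Schauder estimates. The implicit function theorem gives bounded solutions for the metrics $m_{ab}$, depending smoothly in $\mathcal C^{k+2}$ on $b$ near $1$. By uniqueness they are the functions $u_{ab}$. As $a$ and $k$ are arbitrary, $u$ is smooth.
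\end{proof}

We end this section by fixing the lattices used in the construction. Let
$$
q=x_1^2+\dots+x_n^2-\sqrt2\,x_0^2\,,\qquad n\geq 2\,,
$$
and from now on let $G\simeq{\rm SO}_0(n,1)$ be the identity component of ${\rm SO}(q,\R)$. The group $G$ is simple with trivial centre, and $G\cap{\rm SL}(n+1,\Z[\sqrt2])$ is a cocompact arithmetic lattice of the simplest type.

The {\em right-angled Artin group} of a finite simple graph has the vertices as generators, subject to the relations that adjacent vertices commute. A subgroup $\Gamma$ of a group $A$ is a {\em virtual retract} if there are a finite index subgroup $A_0\supset\Gamma$ and a homomorphism $A_0\to\Gamma$ which is the identity on $\Gamma$.

\begin{theorem}[Bergeron, Haglund, Wise]\label{special}
A cocompact arithmetic lattice of the simplest type in ${\rm SO}_0(n,1)$ has a finite index subgroup which is isomorphic to a virtual retract of a right-angled Artin group.
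\end{theorem}

Indeed, such a lattice is virtually the fundamental group of a compact special cube complex \cite{BHW,BW}, and these groups are virtual retracts of right-angled Artin groups \cite{HW}.

We fix a subgroup $\Gamma$ of $G\cap{\rm SL}(n+1,\Z[\sqrt2])$ as in theorem \ref{special}. Let $g\in G$ be the rotation of the $(x_1,x_2)$-plane with cosine $3/5$ and sine $4/5$. Since $g$ has rational entries, the groups
\begin{equation}\label{gammai}
\Gamma_1=\Gamma\cap g^{-1}\Gamma g\,,\qquad \Gamma_2=g\Gamma_1g^{-1}
\end{equation}
have finite index in $\Gamma$.

\begin{lemma}\label{dense}
The group generated by $\Gamma$ and $g$ is dense in $G$. For every $j\geq 1$, $\Ad_G(g^j)$ has an eigenvalue which is not an algebraic integer.
\end{lemma}
\begin{proof}
The number $(3+4i)/5$ is not an algebraic integer, so neither is any of its positive powers. It is an eigenvalue of $g$, and also of $\Ad_G(g)=\Lambda^2g$, because $1$ is an eigenvalue of $g$. This proves the second assertion and shows that $g$ has infinite order.

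As $g$ lies in a compact subgroup, the closure of $\langle\Gamma,g\rangle$ has non-zero Lie algebra. This Lie algebra is $\Gamma$-invariant, hence an ideal by Borel's density theorem, and so it is the whole Lie algebra of $G$.
\end{proof}

\section{Right-angled Artin groups acting on planar surfaces}\label{planar}
In this section we construct the pieces of $M_0$. Actions of right-angled Artin groups on planar surfaces by products of Dehn twists were used in \cite{CW} to embed these groups in braid groups. Here we need to choose the curves in such a way that property 3 below holds.

\begin{prop}\label{piece}
Let $\Gamma$ be a virtual retract of a right-angled Artin group, and let $\Gamma_1,\Gamma_2\subset\Gamma$ be finite index subgroups. There exist a simply connected oriented surface $S$ with boundary, a group $P$ acting on $S$ by orientation-preserving diffeomorphisms and a surjective homomorphism $h\colon P\to\Gamma$ with the following properties.
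\begin{enumerate}
\item[1.] The kernel $F$ of $h$ is a non-abelian free group acting freely, properly and cocompactly on $S$. The boundary components of $S$ are lines and fall into at least three $P$-orbits. They have disjoint collars $\R\times[0,1)$, with $\R$ positively oriented, and $P$ maps collars to collars by integral translations of $\R$.
\item[2.] There are two boundary lines $\ell_1,\ell_2$ in different $P$-orbits whose stabilizers $C_i$ can be identified with $\Z\times\Gamma_i$, in such a way that $h(k,\gamma)=\gamma$ and $(k,\gamma)$ acts on the collar of $\ell_i$ as the translation by $k$.
\item[3.] There are retractions $\pi_i\colon P\to C_i$ with $\pi_1(C_2)=\pi_2(C_1)=\{1\}$.
\item[4.] $P$ has a finite-dimensional orthogonal representation which is injective on $F$.
\end{enumerate}
\end{prop}

Let $A$ be the right-angled Artin group containing $\Gamma$, and let $V$ be the vertex set of its graph. We call the elements of $V$ {\em colours}, and we say that two colours {\em clash} if they are distinct and not adjacent.

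\subsection{Patterns of circles}
A {\em pattern} is a finite family of round circles in an open disc, each having a colour, such that two circles can meet only if their colours clash. For $u\in V$ we denote by $R_u$ the open set of points which lie on no circle of colour $u$ and are enclosed by an odd number of circles of colour $u$. Thus a path enters or leaves $R_u$ each time it crosses a circle of colour $u$. A point on a circle of colour $u$ is {\em good} if it lies on no other circle and in no $R_w$ such that $w$ clashes with $u$.

\begin{lemma}\label{pattern}
There is a pattern such that the centre $o$ of the disc lies in $R_u$ for every $u\in V$, and every circle contains a good point.
\end{lemma}
\begin{proof}
Start with distinct concentric circles around $o$, one for each colour, and mark a point on each of them. At every stage each circle will carry one marked point, lying on no other circle. The {\em height} of a marked point $x$ is the number of colours $w$ with $x\in R_w$.

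Suppose that the marked point $x$ of a circle $c$ of colour $u$ is not good. Let $w_1,\dots,w_r$ be the colours which clash with $u$ and satisfy $x\in R_{w_j}$. Choose a small disc around $x$ which meets no other circle and contains neither $o$ nor any other marked point. Inside it add distinct circles $c_1,\dots,c_r$ centred at $x$, with colours $w_1,\dots,w_r$. They meet no circle other than $c$, so we still have a pattern. Now $x$ is good, and nothing has changed at $o$ or at the other marked points.

On $c_j$ mark a point $x_j\notin c$ on the side of $c$ which is outside $R_u$. If $x_j\in R_w$, then $w\neq w_j$ and $x$ belonged to $R_w$ before the modification. So the height of $x_j$ is smaller than the former height of $x$. Since $r\leq|V|$, the sum of $(|V|+1)^{{\rm height}(x)}$ over the marked points which are not good decreases at each step, and the process ends.
\end{proof}

\subsection{The planar surface}
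Take a closed disc containing in its interior two disjoint discs $U_1,U_2$, and draw in each $U_i$ a copy of the pattern of lemma \ref{pattern}. Let $o_i$ be the centre of $U_i$ and $R_{u,i}\subset U_i$ the copy of $R_u$. Set
$$
B=(A\times\Z)\times(A\times\Z)\,.
$$
For $\gamma\in A$ we write $\gamma_i$ for the corresponding element of the $i$-th copy of $A$ in $B$, and we denote by $\zeta_i$ the generator of the $i$-th copy of $\Z$.

We now draw pairwise disjoint short segments, called {\em slits}, labelled by elements of $B$.
\begin{itemize}
\item For each circle $c\subset U_i$ of colour $u$ we draw a slit with label $u_i$ which crosses $c$ once, at a good point, and meets no other circle.
\item For $i=1,2$ we draw a slit with label $\zeta_i$ which starts at $o_i$ and meets no circle.
\end{itemize}
By the definition of a good point we have
\begin{equation}\label{commute}
\mbox{\em the label of every slit meeting $R_{u,i}$ commutes with $u_i$.}
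\end{equation}

Remove a tiny open disc around both ends of every slit, and call $\Sigma$ the resulting compact planar surface. The slits become disjoint properly embedded arcs with connected complement. Let $\partial_i$ be the boundary of the hole around $o_i$, with the boundary orientation. Choose a point $p$ on the outer boundary of $\Sigma$ and points $p_i\in\partial_i$ not on a slit.

Co-orient the slits. For a path $\alpha$ in $\Sigma$ with endpoints off the slits, let $\varphi(\alpha)\in B$ be the ordered product of the labels of the slits crossed by $\alpha$, with exponent $\pm1$ according to the direction of crossing. Since the slits are disjoint, $\varphi(\alpha)$ depends only on the homotopy class of $\alpha$ with fixed endpoints, and $\varphi$ is multiplicative under concatenation. We choose the co-orientations so that $\varphi(\partial_i)=\zeta_i$.

Around every circle $c$ choose a thin annulus in the interior of $\Sigma$ which meets only the slit of $c$, in a single arc. We take the annuli of disjoint circles to be disjoint. If $c\subset U_i$ has colour $u$, a loop going once around this annulus has $\varphi=u_i^{\pm1}$. Choose a Dehn twist supported in the annulus, in the direction for which a path crossing $c$ {\em into} $R_{u,i}$ acquires a loop with $\varphi=u_i^{-1}$. A path crossing in the opposite direction then acquires a loop with $\varphi=u_i$.

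Let $t_u$ be the product of these twists over all the circles of colour $u$ in $U_1\cup U_2$. If $u$ and $w$ are adjacent, $t_u$ and $t_w$ have disjoint supports. Hence $u\mapsto t_u$ defines an action of $A$ on $\Sigma$ by diffeomorphisms which are the identity on a fixed neighbourhood of $\partial\Sigma$.

\begin{lemma}\label{twist}
Let $\gamma\in A$. If $f$ is a loop based at $p$ and $\delta$ is a path from $p$ to $p_i$, then
$$
\varphi(\gamma(f))=\varphi(f)\,,\qquad \varphi(\gamma(\delta))=\varphi(\delta)\,\gamma_i^{-1}\,.
$$
\end{lemma}
\begin{proof}
Let $\alpha$ be one of these paths and let $u\in V$. We may assume that $\alpha$ crosses the annuli of colour $u$ along radial segments disjoint from the slits. The word $\varphi(t_u(\alpha))$ is obtained from $\varphi(\alpha)$ by inserting $u_j^{-1}$ whenever $\alpha$ enters $R_{u,j}$ and $u_j$ whenever it leaves $R_{u,j}$, for $j=1,2$. The letters read between an entrance and the next exit commute with $u_j$ by \eqref{commute}, so the two inserted letters cancel.

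The point $p$ lies outside $R_{u,1}\cup R_{u,2}$, and therefore $\varphi(t_u(f))=\varphi(f)$. The point $p_i$ lies in $R_{u,i}$, so along $\delta$ the last inserted letter $u_i^{-1}$ does not cancel. By \eqref{commute} it can be moved to the end of the word, and we get $\varphi(t_u(\delta))=\varphi(\delta)u_i^{-1}$.

Applying these identities to $t_u^{-1}(\alpha)$ gives the claim for $u^{-1}$. The general case follows by induction on the word length of $\gamma$.
\end{proof}

\subsection{Proof of proposition \ref{piece}}
For the last property we will use the following theorem, which combines the faithfulness of the Lawrence--Krammer representation \cite{bigelow,krammer} with its unitarity for suitable algebraically independent parameters \cite{budney}.

\begin{theorem}[Bigelow, Krammer, Budney]\label{braid}
Every Artin braid group embeds in a compact unitary group.
\end{theorem}

\begin{proof}[Proof of proposition $\ref{piece}$]
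Let $F_0=\pi_1(\Sigma,p)$ and $P_0=F_0\rtimes\Gamma$, and let $h\colon P_0\to\Gamma$ be the projection. Let $S$ be the universal cover of $\Sigma$, regarded as the set of homotopy classes of paths starting at $p$. The group $P_0$ acts on $S$ by $(f\gamma)[\alpha]=[f\cdot\gamma(\alpha)]$. We lift to $S$ collars $(\R/\Z)\times[0,1)$ of the components of $\partial \Sigma$ on which $A$ acts trivially. By the first identity of lemma \ref{twist}, the formula
$$
\Phi(f\gamma)=\varphi(f)
$$
defines a homomorphism $\Phi\colon P_0\to B$.

Choose paths $\delta_i$ from $p$ to $p_i$ avoiding the slits, and let $\ell_i$ be the boundary line of $S$ through $[\delta_i]$. The lines $\ell_1$, $\ell_2$ and the lifts of the outer boundary lie over three different components of $\partial\Sigma$, so they belong to different orbits. Set
$$
z_i=\delta_i\cdot\partial_i\cdot\delta_i^{-1}\,,\qquad s_i(\gamma)=\left(\delta_i\cdot\gamma(\delta_i)^{-1}\right)\gamma\,,\quad\gamma\in\Gamma\,.
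$$
The element $z_i$ acts on the collar of $\ell_i$ as the translation by $1$. The element $s_i(\gamma)$ is the unique lift of $\gamma$ to $P_0$ which fixes $[\delta_i]$, and it fixes the collar of $\ell_i$ pointwise. Hence $s_i$ is a homomorphism and the stabilizer of $\ell_i$ in $P_0$ is $\langle z_i\rangle\times s_i(\Gamma)$. The second identity of lemma \ref{twist} gives
\begin{equation}\label{Phi}
\Phi\left(z_i^k\,s_i(\gamma)\right)=\zeta_i^k\,\gamma_i\,.
\end{equation}

Let $r\colon A_0\to\Gamma$ be a retraction defined on a finite index subgroup of $A$, and let $A_i=r^{-1}(\Gamma_i)$. Then $A_i$ has finite index in $A$, $A_i\cap\Gamma=\Gamma_i$, and $r$ retracts $A_i$ onto $\Gamma_i$. We define
$$
P=\Phi^{-1}\left((A_1\times\Z)\times(A_2\times\Z)\right)\,,\qquad F=P\cap F_0\,.
$$
The group $P$ has finite index in $P_0$. It contains the factor $\Gamma$ of $F_0\rtimes \Gamma$, because $\Phi(\Gamma)=\{1\}$, and so $h(P)=\Gamma$. The group $F$ has finite index in $F_0$, and $\Sigma$ has at least four holes. This proves property 1.

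By \eqref{Phi} the stabilizer of $\ell_i$ in $P$ is $C_i=\langle z_i\rangle\times s_i(\Gamma_i)$, which is property 2.

Let $\pi_i$ be the composition of $\Phi$, of the projection onto $A_i\times\Z$, and of the map $(a,k)\mapsto z_i^k\,s_i(r(a))$. Again by \eqref{Phi}, $\pi_i$ is the identity on $C_i$ and is trivial on $C_j$ for $j\neq i$. This is property 3.

Finally, let $m$ be the number of holes of $\Sigma$. Filling them with punctured discs, we see that the action of $\Gamma$ on $F_0$ factors through the standard action of the braid group ${\rm Br}_m$ on the free group of rank $m$. We obtain a homomorphism $P_0\to F_0\rtimes{\rm Br}_m$ which is the identity on $F_0$. The group $F_0\rtimes {\rm Br}_m$ is isomorphic to the subgroup of ${\rm Br}_{m+1}$ whose permutations fix the last strand (see \cite{birman}). Property 4 now follows from theorem \ref{braid}.
\end{proof}

\section{Proof of theorem \ref{second}}\label{gluing}
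We apply proposition \ref{piece} to the lattice $\Gamma$ and to the subgroups \eqref{gammai}. Consider the isomorphism
$$
\theta\colon C_1\to C_2\,,\qquad\theta(k,\gamma)=(k,g\gamma g^{-1})\,.
$$
Let $\mathcal L$ be a set of representatives for the $P$-orbits of boundary lines of $S$ other than those of $\ell_1$ and $\ell_2$. It is finite and non-empty. For $\ell\in\mathcal L$ let $C_\ell$ be the stabilizer of $\ell$ in $P$.

Take two copies $(P^\pm,S^\pm)$ of $(P,S)$, and form a graph of groups with two vertices carrying $P^+$ and $P^-$. At each vertex attach a loop identifying $C_1$ with $C_2$ by $\theta$. For every $\ell\in\mathcal L$ join the two vertices by an edge identifying the two copies of $C_\ell$. The fundamental group $\Pi$ of this graph of groups (see \cite{serre}) is generated by $P^+$, $P^-$ and letters $t_+$, $t_-$, $t_\ell$, with relations
$$
t_\pm\, c^\pm\,t_\pm^{-1}=\theta(c)^\pm\quad(c\in C_1)\,,\qquad t_\ell\, c^+\,t_\ell^{-1}=c^-\quad(c\in C_\ell)\,,
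$$
and $t_\ell=1$ for one chosen $\ell$. Here $c^\pm$ denotes the copy of $c$ in $P^\pm$. The next lemma is immediate from this presentation.

\begin{lemma}\label{extend}
Let $\lambda\colon P\to Q$ be a homomorphism to a group $Q$, and assume that some $t\in Q$ satisfies $t\lambda(c)t^{-1}=\lambda(\theta(c))$ for all $c\in C_1$. Then there is a homomorphism $\Pi\to Q$ which agrees with $\lambda$ on $P^+$ and on $P^-$, sends $t_\pm$ to $t$ and sends every $t_\ell$ to $1$.
\end{lemma}

In particular $h\colon P\to\Gamma\subset G$ extends, with $t=g$, to a homomorphism
$$
h\colon\Pi\to G\,,\qquad h(\Pi)=\langle\Gamma,g\rangle\,.
$$
We denote its kernel by $N$.

\begin{proof}[Proof of theorem $\ref{second}$]
Let $T$ be the Bass--Serre tree of $\Pi$. The components of
$$
(\Pi\times_{P^+}S^+)\sqcup(\Pi\times_{P^-}S^-)
$$
correspond to the vertices of $T$, and we call them {\em pieces}. The boundary lines of a piece correspond to the edges at its vertex. Glue the line $\ell_2$ of $S^\pm$ to the line $t_\pm\ell_1$ of $t_\pm S^\pm$. For $\ell\in\mathcal L$, glue the line $\ell$ of $S^-$ to the line $t_\ell\ell$ of $t_\ell S^+$. In each case we use the identity in the collar coordinate $\R$. By properties 1 and 2 of proposition \ref{piece}, the edge group acts by the same translations on the two lines which are identified. So the gluing extends $\Pi$-equivariantly to all the edges of $T$.

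The result is a surface $D$ without boundary. The collars define a smooth structure on $D$ for which $\Pi$ acts smoothly. Since $D$ consists of contractible pieces glued along lines according to a tree, it is contractible, and therefore diffeomorphic to $\R^2$.

The group $F$ acts freely, properly and cocompactly on $S$, and $\Gamma=P/F$ acts in the same way on $G$. It follows that the diagonal action of $P$ on $G\times S$ is free, proper and cocompact. The diagonal action of $\Pi$ on $G\times D$ inherits these three properties, as we now check.

It is cocompact because there are two orbits of pieces. An element fixing a point of $G\times D$ fixes a vertex or an edge of $T$. As there are no inversions, it preserves a piece containing the projection of that point to $D$, and so it is trivial. Finally, a compact set $Y\subset G\times D$ meets only finitely many sets of the form $G\times({\rm piece})$. The elements $x$ with $xY\cap Y\neq\emptyset$ therefore lie in finitely many cosets of stabilizers of pieces, and each coset contains finitely many of them.

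By lemma \ref{dense} the group $h(\Pi)$ is dense in $G$. Hence lemma \ref{model} provides a minimal $G$-Lie foliation $\F_0$ on the closed manifold
$$
M_0=\Pi\backslash(G\times D)\,,
$$
with leaves diffeomorphic to $N\backslash D$.
\end{proof}

We record two facts for later use. The leaves of $\F_0$ are non-compact surfaces, so $N$ is a free group. It contains the copies $F^\pm$ of $F$, and so it is not abelian.

The second fact concerns the edges of $T$. For a boundary line $\ell$ of $S$, let $z_\ell$ be the generator of the stabilizer of $\ell$ in $F$ which translates in the positive direction. Then $z_{x\ell}=xz_\ell x^{-1}$ for $x\in P$. The compact surface $F\backslash S$ has a hyperbolic metric with geodesic boundary, for which $\ell$ is the axis of $z_\ell$, so different lines give different elements. The relations of $\Pi$ identify the elements attached to two lines which are glued together. We thus obtain an element $z_e\in\Pi$ for every unoriented edge $e$ of $T$, such that
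\begin{equation}\label{ze}
\begin{aligned}
&z_{xe}=xz_ex^{-1}\mbox{ for every }x\in\Pi\,;\\
&\mbox{if $e\neq e'$ share a vertex, then $z_e\neq z_{e'}$}\\
&\mbox{and both lie in the same conjugate of $F^+$ or of $F^-$.}
\end{aligned}
\end{equation}

\section{Proof of theorem \ref{main}}\label{proofmain}
The proof has three steps. We first find an orthogonal representation of $\Pi$ which is injective on $F^+$ and on $F^-$. We then deform it to a faithful one. Finally we use it to unwrap the leaves of $\F_0$.

\subsection{Matching the representations of the pieces}

\begin{lemma}\label{match}
There is a finite-dimensional orthogonal representation $\rho$ of $\Pi$ which is injective on $F^+$ and on $F^-$.
\end{lemma}
\begin{proof}
Let $\rho_0$ be the representation of $P$ given by property 4 of proposition \ref{piece}. Using the retractions of property 3 we set
$$
\lambda=\rho_0\oplus(\rho_0\circ\theta\circ\pi_1)\oplus(\rho_0\circ\theta^{-1}\circ\pi_2)\,.
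$$
This representation of $P$ is injective on $F$. For $c\in C_1$ we have
$$
\lambda(c)=\rho_0(c)\oplus\rho_0(\theta(c))\oplus 1\,,\qquad
\lambda(\theta(c))=\rho_0(\theta(c))\oplus 1\oplus\rho_0(c)\,.
$$
A cyclic permutation of the three summands conjugates $\lambda(c)$ to $\lambda(\theta(c))$ for all $c\in C_1$, and lemma \ref{extend} applies.
\end{proof}

\subsection{Bending in a compact group}
The use of a generic parameter to make a representation of an amalgam faithful goes back at least to Shalen \cite{shalen}. It was applied to embeddings of surface groups and limit groups in compact Lie groups in \cite{BGSS,barlev}. We need the following version, which has the form of the bending deformations of \cite{JM}.

\begin{lemma}\label{bend}
Let a countable group $\Pi$ act without inversions on a tree $T$, and let $\sigma$ be an orthogonal representation of $\Pi$ on a finite-dimensional Euclidean space $U$. Suppose that a unit vector $v_e\in U$ is assigned to each unoriented edge $e$, in such a way that $v_{xe}=\sigma(x)v_e$ and
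$$
|\langle v_e,v_{e'}\rangle|<1\quad\mbox{whenever $e\neq e'$ share a vertex.}
$$
Then for every vertex $o$ there is an orthogonal representation of $\Pi$ on $U\oplus\R$ whose kernel fixes $o$.
\end{lemma}
\begin{proof}
Let $\epsilon$ be a unit vector spanning the summand $\R$, and extend $\sigma$ by letting it fix $\epsilon$. Choose a $\Pi$-invariant orientation of $T$. For an oriented edge $e$ let $\eta(e)=1$ if $e$ agrees with this orientation, and $\eta(e)=-1$ otherwise.

Given $s\in\R$, let $b_e$ be the rotation by the angle $\eta(e)s$ in the plane with oriented basis $(v_e,\epsilon)$, extended by the identity on its orthogonal complement. Reversing $e$ inverts $b_e$, and $b_{xe}=\sigma(x)b_e\sigma(x)^{-1}$. For two vertices $a,a'$ set
$$
b(a,a')=b_{e_1}\cdots b_{e_k}\,,
$$
where $e_1,\dots,e_k$ is the geodesic from $a$ to $a'$. Then
$$
b(a,a')\,b(a',a'')=b(a,a'')\,,\qquad b(xa,xa')=\sigma(x)\,b(a,a')\,\sigma(x)^{-1}\,.
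$$
Therefore
$$
\sigma_s(x)=b(o,xo)\,\sigma(x)
$$
is an orthogonal representation of $\Pi$ for every $s$.

Complexify $U\oplus\R$, extend the scalar product to a Hermitian one, and put $\tau=e^{is}$. Let $E_e$ be the orthogonal projection onto the line spanned by the unit vector
$$
w_e=\frac{1}{\sqrt2}\left(v_e-i\,\eta(e)\,\epsilon\right)\,.
$$
Then
$$
b_e=\tau E_e+(1-E_e-\bar E_e)+\tau^{-1}\bar E_e\,.
$$
Suppose that $xo\neq o$, and let $e_1,\dots,e_k$, with $k\geq 1$, be the geodesic from $o$ to $xo$. The matrix $\sigma_s(x)$ is a Laurent polynomial in $\tau$, in which the coefficient of $\tau^k$ is $E_{e_1}\cdots E_{e_k}\,\sigma(x)$. Consecutive edges of a geodesic are distinct, so
$$
\langle w_{e_j},w_{e_{j+1}}\rangle=\tfrac12\left(\langle v_{e_j},v_{e_{j+1}}\rangle\pm1\right)\neq0\,.
$$
Hence this coefficient is not zero, and $\sigma_s(x)=1$ for only finitely many values of $\tau$. Since $\Pi$ is countable, we can choose $s$ so that $\sigma_s(x)\neq1$ for all $x$ with $xo\neq o$.
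\end{proof}

\begin{prop}\label{compact}
The group $\Pi$ embeds in a compact Lie group.
\end{prop}
\begin{proof}
Let $\rho\colon\Pi\to{\rm O}(W)$ be given by lemma \ref{match}. On ${\rm End}(W)$ consider the scalar product ${\rm tr}(XY^T)/\dim W$, for which orthogonal maps are unit vectors. Let $U={\rm End}(W)\oplus\R$, with $\Pi$ acting by conjugation through $\rho$ on the first summand and trivially on the second. For an edge $e$ of the Bass--Serre tree set
$$
v_e=\frac1{\sqrt2}\left(\rho(z_e),1\right)\,.
$$
By \eqref{ze} this assignment is equivariant. If $e\neq e'$ share a vertex, then \eqref{ze} and lemma \ref{match} give $\rho(z_e)\neq\rho(z_{e'})$, so that $0\leq\langle v_e,v_{e'}\rangle<1$. Lemma \ref{bend} now provides an orthogonal representation $\sigma'$ whose kernel is contained in $P^+$.

Let $J$ be the kernel of $\sigma'\oplus\rho$. The group $h(J)$ is contained in $\Gamma$, so it is discrete, and it is normalized by the dense subgroup $h(\Pi)$ of $G$. Thus it is a discrete normal subgroup of the connected group $G$. It is therefore central, and hence trivial. It follows that $J\subset F^+$. Since $\rho$ is injective on $F^+$, we conclude that $J=\{1\}$.
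\end{proof}

\subsection{Unwrapping the leaves}

\begin{lemma}\label{simple}
There exist a finite index subgroup $\Pi_1\subset\Pi$, a compact connected simple Lie group $K$ with trivial centre and a homomorphism $\kappa\colon\Pi_1\to K$ such that
$$
(h,\kappa)\colon\Pi_1\to G\times K
$$
is injective and has dense image.
\end{lemma}
\begin{proof}
By proposition \ref{compact} we may regard $\Pi$ as a dense subgroup of a compact Lie group. Let $K_0$ be the identity component of this group, and set $\Pi_1=\Pi\cap K_0$ and $N_1=N\cap\Pi_1$. Then $\Pi_1$ has finite index in $\Pi$ and is dense in $K_0$, while $N_1$ is a non-abelian free group.

The quotient of $K_0$ by its centre is a product $K_1\times\dots\times K_r$ of compact connected simple groups with trivial centre, and $r\geq 1$ because $N_1$ is not abelian. Let $J_j$ be the kernel of $N_1\to K_j$. The intersection of the $J_j$ is central in $N_1$, so it is trivial. On the other hand, two non-trivial normal subgroups of a free group have non-trivial intersection, since otherwise they would commute and the group would contain $\Z^2$. Hence some $J_j$ is trivial. Let $K=K_j$ and let $\kappa\colon\Pi_1\to K$ be the projection. Then $\kappa$ is injective on $N_1$, which is the kernel of $h$ in $\Pi_1$, and so $(h,\kappa)$ is injective.

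The closure of $\kappa(N_1)$ is non-trivial and is normalized by the dense subgroup $\kappa(\Pi_1)$, so it is the whole of $K$. Consequently the closure of $(h,\kappa)(\Pi_1)$ contains $\{1\}\times K$. Since $h(\Pi_1)$ is dense in $G$, this closure is $G\times K$.
\end{proof}

\begin{proof}[Proof of theorem $\ref{main}$]
Let $\Pi_1$ act on $G\times K\times D$ by
$$
x\cdot(a,k,y)=\left(h(x)a,\kappa(x)k,xy\right)\,.
$$
This action is free, proper and cocompact, because so is the action on $G\times D$ and $K$ is compact. By lemma \ref{model} and lemma \ref{simple}, the closed connected manifold
$$
M=\Pi_1\backslash(G\times K\times D)
$$
carries a minimal $(G\times K)$-Lie foliation $\F$ whose leaves are all diffeomorphic to $D$.

Since $N$ is a non-abelian free group, lemma \ref{model} gives a smooth metric on $T\F_0$ of curvature $-1$ along the leaves. The projection $M\to M_0$ restricts to a local diffeomorphism from each leaf of $\F$ to a leaf of $\F_0$. We pull the metric back to $T\F$ and extend it to a Riemannian metric on $M$. The leaves of $\F$ are then complete, simply connected and of curvature $-1$, so they are isometric to $\Hy^2$. This proves the first assertion.

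Let now $(M',\F')$ be a connected finite cover of $(M,\F)$. It is a minimal Lie foliation, and its adjoint holonomy group is a finite index subgroup of $(h,\kappa)(\Pi_1)$ in $G\times K=\Ad(G\times K)$. The projection $\Gamma'$ of this group to $G$ has finite index in $\langle\Gamma,g\rangle$. Thus $\Gamma'$ is dense in $G$ and contains $g^j$ for some $j\geq 1$.

Assume by contradiction that $\F'$ is a pull-back of a homogeneous $H$-Lie foliation, given by $\pi\colon L\to H$ and $\Lambda\subset L$ as in definition \ref{homogeneous}. Then $\F'$ has an $H$-Lie structure with holonomy group contained in $\pi(\Lambda)$. Since $\F'$ is minimal, its two Lie structures differ by an isomorphism of Lie algebras, which identifies $\Ad(H)$ with $G\times K$ and matches the adjoint holonomy groups. The composition
$$
L\longrightarrow H\longrightarrow\Ad(H)\simeq G\times K\longrightarrow G
$$
is therefore a surjective homomorphism which maps $\Lambda$ onto a group containing $\Gamma'$. By lemma \ref{integral} all the eigenvalues of $\Ad_G(g^j)$ are algebraic integers. This contradicts lemma \ref{dense} and proves the second assertion.
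\end{proof}

\end{document}
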